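\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\chD}{\check{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}
\title{Likely intersections with arbitrary submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a likely intersections theorem for period maps in which the special subvariety is replaced by an arbitrary smooth real submanifold. The submanifold need not be homogeneous, algebraic, complex, analytic or definable. The variation of Hodge structure may have any weight and any monodromy, and our criterion is both necessary and sufficient.

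For example, let $\Phi$ be the period map of a polarizable integral variation of Hodge structure on an algebraic variety $X$, with $\QQ$-simple adjoint monodromy group and with image of complex dimension $d$. Let $D$ be the orbit of the monodromy group in the period domain, and let $Y\subseteq D$ be any nonempty smooth submanifold of real codimension at most $2d$. Then the points at which $\Phi$ meets a rational translate of $Y$ transversally are Euclidean dense in $X$. We also prove an equidistribution theorem. As applications, curves whose Jacobian is isogenous to a real abelian variety are dense in moduli in genus at most $9$, and surfaces carrying a nonzero holomorphic $2$-form whose periods have integral real parts are dense among the surfaces of degree $n$ in $\mathbb{P}^3$ for $4\leq n\leq 11$.
\end{abstract}

\maketitle

\section{Introduction}

Two submanifolds whose dimensions add up to at least that of the ambient space are expected to meet. When the ambient space is homogeneous, a cautious form of this expectation is that they meet transversally once one of them has been moved by the group. Even this form is usually false. Kleiman's theorem~\cite{Kl} makes general translates transverse where they meet, but in a Grassmannian, for instance, general translates of two Schubert varieties of complementary dimension are usually disjoint. In a period domain there is a further obstacle, since Griffiths transversality confines a period map to the horizontal directions.

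Eterovi\'c and Scanlon~\cite{ES}, and independently Khelifa and Urbanik~\cite{KU}, showed that these obstacles disappear when a period map on an algebraic variety is intersected with translates of a \emph{special} subvariety. If the dimension count is favourable in every quotient, then the intersections are dense. In this paper we show that the target plays no role in this phenomenon. The same count decides the question for every smooth real submanifold $Y$ of the monodromy domain (Theorem~\ref{thm:main}). More precisely, we compute the generic rank of the map from the tangent space of the base to the normal space of a translate of $Y$ (Theorem~\ref{thm:rank}). When the count is favourable and the monodromy is absolutely simple, every Hecke translate of $Y$ of large degree meets the image of any given open set, and for bounded subanalytic $Y$ of complementary dimension the intersection points equidistribute (Theorem~\ref{thm:hecke}).

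The earlier density theorems known to us have algebraic targets. Besides~\cite{ES,KU}, they include the all-or-nothing theorem of Baldi, Klingler and Ullmo~\cite{BKU} and the equidistribution theorems of Tayou and Tholozan~\cite{TT}. An algebraic subvariety of a Shimura variety may also serve as the target, by passing to a product and intersecting with the diagonal. Recently Khelifa~\cite{Kh} has treated mixed variations, and Baldi, Binyamini, Daw and Urbanik~\cite{BBDU} have shown that in the abelian case most intersection points have the expected Mumford--Tate group. Our theorem contains the density statement of~\cite{ES,KU} for Hodge generic pure period maps without constant factors. We do not treat mixed variations, and we make no claim about the Mumford--Tate groups of the points we find.

Many natural loci in Hodge theory are defined by conditions which are not holomorphic. Examples are the loci where an abelian variety is isogenous to a real one, and the loci of self-dual classes studied in~\cite{BGST}. The infinitesimal conditions for their density involve complex conjugation, so they cannot simply be read off from a Jacobian ring. Our theorem reduces them to an inequality between dimensions. (This is a different problem from the density of Noether--Lefschetz loci among the real points of the base, considered by Benoist~\cite{Ben}.)

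The proof uses the Ax--Schanuel theorem of Bakker and Tsimerman~\cite{BT} once, in Proposition~\ref{prop:complex}, and there we follow the method of~\cite{AK,ES,KU}. That theorem says nothing directly about a general $Y$, which has no useful Zariski closure. We therefore replace $Y$ by its weighted tangent space at a general point. This is a real subalgebra of a nilpotent Lie algebra, a fact familiar in sub-Riemannian geometry~\cite{Gr,MV}. Its complexification exponentiates to an algebraic target for the period map of the product of the base with its complex conjugate. Such doubling is a standard way of treating real algebraic sets; see~\cite{Ta} for an instance in unlikely intersections. It produces two unrelated complex translations where we need a single real one. We repair this by letting monodromy act on the conjugate factor alone.

Section~\ref{sec:period} fixes the setting and treats targets which come from Lie subalgebras. The main theorems are proved in Section~\ref{sec:density}, and Section~\ref{sec:applications} contains the applications.

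\section{Period maps and their conjugates}
\label{sec:period}

\begin{convention}
\label{conv}
Throughout, $X$ is a smooth irreducible quasi-projective complex variety with universal cover $\tX$, and $\VV$ is a polarizable integral variation of pure Hodge structure on $X$. After passing to a finite \'etale cover, which does not change $\tX$, we assume that the Zariski closure of the monodromy is connected. Submanifolds are nonempty, locally closed and of class $C^\infty$.
\end{convention}

The Zariski closure of the monodromy is semisimple and is normal in the generic Mumford--Tate group~\cite{De,An}. Let $\bH$ be its adjoint group, let $\fh$ be its Lie algebra, let $\Lambda\subseteq\bH(\QQ)$ be the image of $\pi_1(X)$, and put $G:=\bH(\RR)^+$. The group $\Lambda$ is Zariski dense in $\bH$, and $\fh$ underlies a polarizable integral variation of weight zero. We write
\[ \Phi:\tX\longrightarrow D\subseteq\chD \]
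for its period map. Here the \emph{monodromy domain} $D$ is an open $G$-orbit, with compact stabilizers, in a flag variety $\chD$ of $\bH(\CC)$. It is the Mumford--Tate domain of $\VV$ with the factors on which the period map is constant removed.

Let $\bH=\prod_{i\in I}\bH_i$ be the decomposition into $\QQ$-simple factors. For $J\subseteq I$ we write $J^c:=I\smallsetminus J$, and we write $\bH_J$, $\fh_J$, $D_J$, $\chD_J$ for the corresponding partial products. Let $p_J:D\to D_J$ be the projection. Then $\Phi_J:=p_J\circ\Phi$ is the period map of the variation $\fh_J$, whose adjoint monodromy group is $\bH_J$. We put
\[ d_J:=\text{the generic complex rank of } d\Phi_J,\qquad d:=d_I . \]
At a general point, $d_J$ is the dimension of the sum over $i\in J$ of the pullbacks of the cotangent spaces of the $D_i$. Hence it is submodular:
\begin{equation}
\label{eq:sub}
d_{J\cup J'}+d_{J\cap J'}\leq d_J+d_{J'} .
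\end{equation}

A point $o\in D$ gives a grading $\fh_\CC=\bigoplus_j\fh^j$ of Lie algebras, where $\fh^j$ has Hodge type $(j,-j)$ and $\overline{\fh^j}=\fh^{-j}$. The stabilizer $P\subseteq\bH(\CC)$ of $o$ has Lie algebra $\bigoplus_{j\geq0}\fh^j$. We identify
\[ T_oD=\fn:=\bigoplus_{j<0}\fh^j , \]
and we put $\fn_K:=\fn\cap\fh_{K,\CC}$ for $K\subseteq I$. The orbit map identifies the unipotent group $\exp\fn$ with a Zariski open neighbourhood of $o$ in $\chD$. For $k\geq1$, the subspace $\bigoplus_{-k\leq j<0}\fh^j$ is the fibre at $o$ of an $\bH(\CC)$-invariant subbundle $T^k\subseteq T\chD$. Griffiths transversality says that $d\Phi$ takes values in $T^1$.

We quote two theorems. Recall that a point is \emph{Hodge generic} if its Mumford--Tate group is the generic one, and that the other points form a countable union of proper closed analytic subsets.

\begin{thm}[Deligne, Andr\'e, Schmid]
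\label{thm:normal}
Let $Z\subseteq X$ be a smooth irreducible locally closed subvariety whose closure contains a Hodge generic point. Then the identity component of the Zariski closure in $\bH$ of the monodromy of $Z$ is $\bH_K$ for some $K\subseteq I$, and $\Phi_{K^c}$ is locally constant on the preimage of $Z$ in $\tX$.
\end{thm}

Indeed, $Z$ and $X$ have the same generic Mumford--Tate group, and the connected monodromy group of $Z$ is normal in it~\cite[Theorem 1]{An}. The variation $\fh_{K^c}$ has finite monodromy on $Z$, so its period map is locally constant there by the theorem of the fixed part~\cite{Sc}.

\begin{thm}[Ax--Schanuel, {\cite[Theorem 1.1]{BT}}]
\label{thm:AS}
Let $U\subseteq\tX$ be a connected complex submanifold whose image in $X$ is Zariski dense. Then the Zariski closure of the image of $U$ in $X\times\chD$ has complex dimension at least $\dim_\CC U+\dim_\CC\chD$.
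\end{thm}

Fix $o\in D$ for the rest of this section. If $x\in\tX$ and $g\in\bH(\CC)$ satisfy $go=\Phi(x)$, then $g^{-1}d\Phi_x$ is a linear map from $T_x\tX$ to $\fn$. We estimate its rank modulo a subalgebra.

\begin{proposition}
\label{prop:complex}
Let $\fs\subseteq\fn$ be a complex Lie subalgebra. There are $x\in\tX$ and $g\in\bH(\CC)$ with $go=\Phi(x)$ such that the map $T_x\tX\to\fn/\fs$ induced by $g^{-1}d\Phi_x$ has complex rank at least
\[ \min_{J\subseteq I}\ \big(d_J+\dim_\CC(\fn_{J^c}+\fs)/\fs\big) . \]
\end{proposition}

\begin{proof}
The orbit $W:=\exp(\fs)\,o$ is a smooth locally closed algebraic subvariety of $\chD$. For $J\subseteq I$, the nonempty fibres of $W\to\chD_J$ are cosets of $\exp(\fs\cap\fn_{J^c})$. They therefore have codimension
\[ c_J:=\dim_\CC(\fn_{J^c}+\fs)/\fs \]
in $\chD_{J^c}$, and the same holds for each translate of $W$.

The set $R:=\{(x,g)\in\tX\times\bH(\CC):\Phi(x)\in gW\}$ is a complex manifold, and its projection to $\tX$ is a submersion. At $(x,g)\in R$, the kernel of the differential of the other projection $R\to\bH(\CC)$ is the kernel of the map from $T_x\tX$ to the normal space of $gW$. Let $\rho$ be the maximal rank of the latter map, and let $R'\subseteq R$ be the open set where it is attained. By the constant rank theorem, the fibres of $R'\to\bH(\CC)$ are complex submanifolds of $\tX$ of codimension $\rho$.

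The image of $R'$ in $\tX$ is open. So we may choose $(x,g)\in R'$ such that $x$ is Hodge generic and each $d\Phi_J$ has rank $d_J$ at $x$. Let $U$ be a connected neighbourhood of $x$ in the fibre over $g$, small enough that these ranks stay maximal on it. Let $Z$ be the smooth locus of the Zariski closure of the image of $U$ in $X$. Replace $U$ by a small ball in $U$ which lies over $Z$. Its image is still Zariski dense in $Z$.

Take $K$ as in Theorem~\ref{thm:normal} and put $J:=K^c$. Since $\Phi_J$ is locally constant over $Z$, we have
\[ \dim_\CC Z\leq\dim_\CC X-d_J . \]
For the same reason $\Phi_K(U)$ lies in a single fibre of $gW\to\chD_J$, which has codimension $c_J$ in $\chD_K$. Theorem~\ref{thm:AS}, applied to the variation $\fh_K$ on $Z$, now gives
\[ \dim_\CC U+\dim_\CC\chD_K\leq\dim_\CC Z+\dim_\CC\chD_K-c_J . \]
As $\dim_\CC U=\dim_\CC X-\rho$, these inequalities yield $\rho\geq d_J+c_J$. Finally, multiplying $g$ on the right by an element of $\exp\fs$ does not change $gW$ and arranges that $go=\Phi(x)$.
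\end{proof}

We need the same estimate for real subalgebras and real translations. Put
\[ Q_o:=\{(x,g)\in\tX\times G: go=\Phi(x)\} . \]
This is a real analytic fibre bundle over $\tX$.

\begin{proposition}
\label{prop:real}
Let $\fs\subseteq\fn$ be a real Lie subalgebra. For all $(x,g)$ outside a nowhere dense closed real analytic subset of $Q_o$, the map $T_x\tX\to\fn/\fs$ induced by $g^{-1}d\Phi_x$ has real rank at least
\[ r:=\min_{J\subseteq I}\ \big(2d_J+\dim_\RR(\fn_{J^c}+\fs)/\fs\big) . \]
\end{proposition}

\begin{proof}
Let $X^-$ be the complex conjugate algebraic variety. It has the same underlying real manifold as $X$, and the opposite complex structure. Exchanging $H^{p,q}$ with $H^{q,p}$ turns $\VV$ into a polarizable integral variation on $X^-$ with the same monodromy. Its period map is the holomorphic map
\[ \Phi^-:\tX^-\longrightarrow\chD^-:=\bH(\CC)/\overline P,\qquad x\longmapsto\overline{\Phi(x)} , \]
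and the tangent space of $\chD^-$ at $\bar o$ is $\bar\fn=\bigoplus_{j>0}\fh^j$. The map $v\mapsto(v,\bar v)$ extends to an isomorphism of complex Lie algebras $\fn\otimes_\RR\CC\cong\fn\oplus\bar\fn$. We thus regard $\fs_\CC:=\fs\otimes_\RR\CC$ as a complex subalgebra of $\fn\oplus\bar\fn$.

Whenever $g,g'\in\bH(\CC)$ satisfy $go=\Phi(x)$ and $g'\bar o=\Phi^-(x')$, we have a complex linear map
\[ A(x,x',g,g'):T_x\tX\oplus T_{x'}\tX^-\longrightarrow(\fn\oplus\bar\fn)/\fs_\CC , \]
induced by $g^{-1}d\Phi_x\oplus g'^{-1}d\Phi^-_{x'}$. For $(x,g)\in Q_o$, the map $A(x,x,g,g)$ is the complexification of the map in the statement.

\begin{claim}
\label{claim:independent}
Some $A(x,x',g,g')$ has rank at least $r$.
\end{claim}
\begin{claimproof}
The external direct sum of the two variations lives on $X\times X^-$ and has adjoint monodromy group $\bH\times\bH$. Proposition~\ref{prop:complex}, applied to it and to $\fs_\CC$, gives a map $A(x,x',g,g')$ of rank at least
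\[ \mu(J,J'):=d_J+d_{J'}+\dim_\CC\big((\fn_{J^c}\oplus\bar\fn_{J'^c})+\fs_\CC\big)/\fs_\CC \]
for some $J,J'\subseteq I$.

The function $\mu$ is submodular on the subsets of $I\sqcup I$. For the first two terms this is~\eqref{eq:sub}. The last term is the dimension of a sum of subspaces indexed by the complementary subset, and taking complements preserves submodularity. Moreover $\mu(J,J')=\mu(J',J)$, because $\fs_\CC$ is stable under $(u,v)\mapsto(\bar v,\bar u)$. Therefore
\[ 2\mu(J,J')\geq\mu(J\cup J',J\cup J')+\mu(J\cap J',J\cap J') . \]
For each $K\subseteq I$ we have $\mu(K,K)=2d_K+\dim_\RR(\fn_{K^c}+\fs)/\fs\geq r$. So $\mu(J,J')\geq r$.
\end{claimproof}

\begin{claim}
\label{claim:equal}
Some $A(x,x',h,h)$ has rank at least $r$.
\end{claim}
\begin{claimproof}
Take $(x,x',g,g')$ from Claim~\ref{claim:independent}. The set $B$ of those $(p,p')\in P\times\overline P$ for which $A(x,x',gp,g'p')$ has rank at least $r$ is Zariski open and nonempty. The Lie algebras of the connected groups $P$ and $\overline P$ span $\fh_\CC$. Hence the image of $B$ under
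\[ (p,p')\longmapsto g\,p\,p'^{-1}g'^{-1} \]
contains a nonempty Zariski open subset of $\bH(\CC)$, and so contains some $\gamma\in\Lambda$. For the corresponding $(p,p')\in B$, put $h:=gp=\gamma g'p'$. Let $\widetilde\gamma$ be a deck transformation with monodromy $\gamma$. Since $\gamma$ is real, $\Phi^-\circ\widetilde\gamma=\gamma\circ\Phi^-$. It follows that $A(x,\widetilde\gamma x',h,h)$ is defined and has the same image as $A(x,x',gp,g'p')$.
\end{claimproof}

Now consider
\[ Q_\CC:=\{(x,x',h)\in\tX\times\tX^-\times\bH(\CC): ho=\Phi(x),\ h\bar o=\Phi^-(x')\} . \]
The orbit of $(o,\bar o)$ under the diagonal action of $\bH(\CC)$ is Zariski open in $\chD\times\chD^-$. Its preimage in $\tX\times\tX^-$ contains the diagonal. This preimage is therefore the complement of a proper analytic subset, and is connected. Over it, $Q_\CC$ is a principal bundle under the connected Levi subgroup $P\cap\overline P$. Thus $Q_\CC$ is a connected complex manifold.

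The maps $A(x,x',h,h)$ form a holomorphic map of vector bundles on $Q_\CC$. By Claim~\ref{claim:equal}, the locus where its rank is less than $r$ is a proper complex analytic subset. On the other hand, $(x,g)\mapsto(x,x,g)$ identifies $Q_o$ with an open part of the fixed locus of the antiholomorphic involution $(x,x',h)\mapsto(x',x,\bar h)$. Such a fixed locus is totally real of maximal dimension, so a proper complex analytic subset of $Q_\CC$ contains no nonempty open part of it. This proves the proposition.
\end{proof}

\section{Density of intersections with a submanifold}
\label{sec:density}

Let $Y\subseteq D$ be a smooth real submanifold of real codimension $m$. For $g\in G$, we say that $\Phi$ \emph{meets $gY$ transversally at $x$} if $\Phi(x)\in gY$ and $d\Phi_x$ maps onto the normal space of $gY$.

\begin{definition}
\label{def:likely}
The intersection of $\Phi$ with $Y$ is \emph{persistently likely} if there is a point $y\in Y$ such that
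\begin{equation}
\label{eq:likely}
2d_J+\dim_\RR dp_J(T_yY)\geq\dim_\RR D_J\qquad\text{for all } J\subseteq I .
\end{equation}
\end{definition}

\begin{remark}
The term is taken from~\cite{ES}. If $Y$ is connected and real analytic, the condition says that $\dim_\RR\Phi_J(\tX)+\dim_\RR p_J(Y)\geq\dim_\RR D_J$ for every $J$. If $\bH$ is $\QQ$-simple, then for any $Y$ it says only that $m\leq2d$.
\end{remark}

\begin{thm}
\label{thm:main}
Let $Y\subseteq D$ be a smooth real submanifold, and let $\Delta\subseteq G$ be a dense subgroup, such as $\bH(\QQ)\cap G$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item The intersection of $\Phi$ with $Y$ is persistently likely.
\item For every nonempty open $\Omega\subseteq\tX$, the set of $g\in G$ for which $\Phi$ meets $gY$ transversally at some point of $\Omega$ is open and nonempty.
\item The points at which $\Phi$ meets $gY$ transversally for some $g\in\Delta$ are Euclidean dense in $\tX$.
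\item The set $\{g\in G:\Phi(\tX)\cap gY\neq\varnothing\}$ has positive Haar measure.
\end{enumerate}
\end{thm}

We deduce this from an exact formula. For $y\in Y$, let $N_y:=T_yD/T_yY$, and use $y$ as the base point $o$ of Section~\ref{sec:period}, so that $T_yD=\fn$. For $K\subseteq I$, let $m_K(y)$ be the real rank of $\fn_K\to N_y$. Put
\[ r(y):=\min_{J\subseteq I}\ \big(2d_J+m_{J^c}(y)\big) . \]
The term $J=\varnothing$ equals $m$, and $m-m_{J^c}(y)$ is the real codimension of $dp_J(T_yY)$ in the tangent space of $D_J$. So~\eqref{eq:likely} holds at $y$ exactly when $r(y)=m$.

\begin{thm}
\label{thm:rank}
For every $y\in Y$ and $(x,g)\in Q_y$, the map $T_x\tX\to N_y$ induced by $g^{-1}d\Phi_x$ has real rank at most $r(y)$. There is a dense open subset $Y^\circ\subseteq Y$ such that for each $y\in Y^\circ$ equality holds outside a nowhere dense closed real analytic subset of $Q_y$.
\end{thm}

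\begin{proof}
The kernel of $d\Phi_J$ at $x$ has real codimension at most $2d_J$, and $g^{-1}d\Phi_x$ sends it into $\fn_{J^c}$. This gives the upper bound.

We prove the lower bound by induction on the size of $I$, for all variations and all submanifolds at once. There is nothing to prove if $I$ is empty. Let $Y'\subseteq Y$ be the dense open subset on which the ranks of all the maps $p_J|_Y$ and the dimensions of all the spaces $T_yY\cap T^k$ are locally constant. The functions $m_K$ are locally constant on $Y'$.

Our first step is to replace the tangent space of $Y$ by a subalgebra.

\begin{claim}
\label{claim:subalgebra}
For each $y\in Y'$ there is a real Lie subalgebra $\fs\subseteq\fn$ of real codimension $m$ with $\fs\cap\fh^{-1}=T_yY\cap\fh^{-1}$.
\end{claim}
\begin{claimproof}
Let $\fs^{-k}\subseteq\fh^{-k}$ consist of the components of degree $-k$ of the vectors in $T_yY\cap T^k$, and put $\fs:=\bigoplus_{k\geq1}\fs^{-k}$. This is the graded space associated with a filtration of $T_yY$. So it has the same dimension as $T_yY$, and $\fs^{-1}=T_yY\cap\fh^{-1}$.

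It remains to check that $\fs$ is closed under the bracket. Identify a neighbourhood of $y$ in $\chD$ with the group $\exp\fn$. Choose a real basis of $\fn$ made of homogeneous vectors, and let $E_a$ be the corresponding left invariant real vector fields. By invariance, $T^k$ is spanned by the $E_a$ of degree at least $-k$.

Let $u\in\fs^{-k}$ and $v\in\fs^{-l}$. Since $y\in Y'$, there are vector fields $\xi$ and $\eta$ on $Y$ near $y$, with values in $T^k$ and $T^l$, whose components at $y$ of degrees $-k$ and $-l$ are $u$ and $v$. Write $\xi=\sum f_aE_a$ and $\eta=\sum h_bE_b$ along $Y$. Then
\[ [\xi,\eta]=\sum_{a,b}f_ah_b[E_a,E_b]+\sum_b\xi(h_b)E_b-\sum_a\eta(f_a)E_a . \]
This field is tangent to $Y$ and lies in $T^{k+l}$. The last two sums lie in $T^{\max(k,l)}\subseteq T^{k+l-1}$. Hence its component of degree $-k-l$ at $y$ is $[u,v]$, and so $[u,v]\in\fs^{-k-l}$.
\end{claimproof}

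Passing from $T_yY$ to $\fs$ may decrease the ranks $m_K(y)$. The next claim limits this loss. Let $h_K(y)$ be the real rank of $\fn_K\cap\fh^{-1}\to N_y$.

\begin{claim}
\label{claim:horizontal}
There is a dense open subset $Y^\circ\subseteq Y'$ on which, for every $K\subsetneq I$,
\[ h_K(y)\geq\min_{J'\subseteq K}\ \big(2d_{J'}+m_{K\smallsetminus J'}(y)\big) . \]
\end{claim}
\begin{claimproof}
Fix $K$. On $Y'$ the left side is lower semicontinuous and the right side is locally constant. So the inequality defines an open set, and it suffices to show that this set is dense in each fibre of $p_{K^c}|_{Y'}$.

By the constant rank theorem, such a fibre is locally a submanifold $F$ of $D_K$, with $T_yF=T_yY\cap\fn_K$. The normal space of $F$ in $D_K$ thus injects into $N_y$. Consequently $h_K$, and the $m_{K'}$ for $K'\subseteq K$, are the same whether they are computed for $F$ or for $Y$. Apply the inductive hypothesis to the variation $\fh_K$ and to $F$. For a dense set of $y\in F$ we obtain a map $g^{-1}d\Phi_K:T_x\tX\to\fn_K$ whose rank modulo $T_yF$ equals the right side of the inequality. By Griffiths transversality, its image lies in $\fn_K\cap\fh^{-1}$.
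\end{claimproof}

Let $y\in Y^\circ$ and take $\fs$ from Claim~\ref{claim:subalgebra}. The maps $\fh^{-1}\to\fn/\fs$ and $\fh^{-1}\to N_y$ have the same kernel. If $J\neq\varnothing$, then Claim~\ref{claim:horizontal} and~\eqref{eq:sub} give
\begin{align*}
2d_J+\dim_\RR(\fn_{J^c}+\fs)/\fs
&\geq 2d_J+h_{J^c}(y)\\
&\geq\min_{J'\subseteq J^c}\ \big(2d_{J\cup J'}+m_{(J\cup J')^c}(y)\big)\ \geq\ r(y).
\end{align*}
If $J=\varnothing$, the left side equals $m$, which is also at least $r(y)$. By Proposition~\ref{prop:real}, the map $T_x\tX\to\fn/\fs$ has rank at least $r(y)$ outside a nowhere dense closed real analytic subset of $Q_y$. Since $g^{-1}d\Phi_x$ takes values in $\fh^{-1}$, the map $T_x\tX\to N_y$ has the same rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the smooth manifold
\[ R:=\{(x,g)\in\tX\times G:\Phi(x)\in gY\} . \]
Its projection to $\tX$ is a submersion. Its projection $\pi:R\to G$ is a submersion at $(x,g)$ exactly when $\Phi$ meets $gY$ transversally at $x$. Let $R^t\subseteq R$ be the open set of such pairs.

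Assume (1). Condition~\eqref{eq:likely} is open in $y$, so it holds at some $y\in Y^\circ$, and there $r(y)=m$. By Theorem~\ref{thm:rank}, $R^t$ contains all of $Q_y$ except a nowhere dense real analytic subset. In particular it contains a pair $(x,g)$ with $x\in\Omega$. As $\pi$ is open on $R^t$, we obtain (2).

It is immediate that (2) implies (3) and (4). Each of (3) and (4) implies that $R^t$ is nonempty, the latter by Sard's theorem. If $(x,g)\in R^t$, the upper bound in Theorem~\ref{thm:rank} shows that $r(y)=m$ at $y=g^{-1}\Phi(x)$, which is (1).
\end{proof}

\begin{remark}
The theorem is global in $X$, although it is local in $Y$. Let $D=\mathbb{H}^2$ uniformize a Hilbert modular surface, so that the group is $\QQ$-simple. A disc $\{\tau\}\times\mathbb{H}$ lies in no proper special subdomain, but it is transverse to no translate of $Y=\{\tau'\}\times\mathbb{H}$.
\end{remark}

We turn to individual Hecke translates. Let $\Gamma\subseteq\bH(\QQ)\cap G$ be an arithmetic group, and normalize Haar measure so that $\Gamma\backslash G$ has volume one. For $a\in\bH(\QQ)\cap G$ put $\deg a:=\#(\Gamma\backslash\Gamma a\Gamma)$. Call a sequence $(a_n)$ \emph{equidistributing} if
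\begin{equation}
\label{eq:hecke}
\frac1{\deg a_n}\sum_{g\in\Gamma a_n\Gamma}F(g)\longrightarrow\int_GF(g)\,dg
\end{equation}
for all $F\in C_c(G)$. If $\bH$ is absolutely simple, every sequence with $\deg a_n\to\infty$ is equidistributing~\cite{EO}. Deducing the distribution of intersection points from~\eqref{eq:hecke} is the method of~\cite{TT}. What Theorem~\ref{thm:rank} adds is that the limit does not vanish.

\begin{thm}
\label{thm:hecke}
Suppose that the intersection of $\Phi$ with $Y$ is persistently likely and that $(a_n)$ is equidistributing.
\begin{enumerate}[\rm(a)]
\item For every nonempty open $\Omega\subseteq\tX$ there is $c>0$ such that, for all large $n$, the map $\Phi$ meets $gY$ transversally in $\Omega$ for at least $c\deg a_n$ elements $g\in\Gamma a_n\Gamma$.
\item Suppose also that $Y$ is real analytic, subanalytic and relatively compact in $D$, and that $m=2\dim_\CC X$. Then the measures
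\[ \frac1{\deg a_n}\sum_{g\in\Gamma a_n\Gamma}\ \sum_{x\,:\,(x,g)\in R^t}\delta_x \]
converge vaguely to a measure on $\tX$ with the same null sets as Lebesgue measure.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), apply~\eqref{eq:hecke} to a nonzero function $0\leq F\leq1$ supported in the open set of Theorem~\ref{thm:main}(2).

For (b), let $f\in C_c(\tX)$ be supported in a relatively compact subanalytic open set $\Omega$. Since $G$ acts properly on $D$, the part of $R^t$ over $\Omega$ is relatively compact and subanalytic. On it $\pi$ is a local diffeomorphism. By uniform finiteness and Hardt triviality, its fibres have bounded cardinality, and it is a finite covering, of locally constant degree, over the complement of a closed null set. So
\[ F(g):=\sum_{x\,:\,(x,g)\in R^t}f(x) \]
is bounded, compactly supported and continuous almost everywhere. The convergence~\eqref{eq:hecke} extends to such functions, and
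\[ \int_GF(g)\,dg=\int_{R^t}f(x)\,\pi^*|dg| . \]
The limit is therefore the image of a positive smooth density under the submersion $R^t\to\tX$. The image of this submersion has full measure, because $R^t$ contains almost all of some $Q_y$. The assertion about null sets follows.
\end{proof}

\section{Applications}
\label{sec:applications}

In each of the following situations $\bH$ is $\QQ$-simple, so that there is a single inequality to check.

\subsection{Isogenies and conditions on periods}

Write $\mathbb{H}_n$ for the Siegel upper half-space and $A_\tau$ for the abelian variety with period matrix $\tau\in\mathbb{H}_n$.

\begin{proposition}
\label{prop:siegel}
Let $A\to X$ be a principally polarized abelian scheme of relative dimension $n$ whose monodromy is Zariski dense in $\operatorname{Sp}_{2n}$ and whose image in moduli has dimension $d$. Let $f$ be a smooth map from an open subset of $\mathbb{H}_n$ to $\RR^m$ which is a submersion at one of its zeros. If $m\leq2d$, then
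\[ \{x\in X(\CC): A_x\text{ is isogenous to } A_\tau\text{ for some }\tau\text{ with } f(\tau)=0\} \]
is Euclidean dense in $X(\CC)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:main} with $Y$ a neighbourhood of the given zero in $f^{-1}(0)$, and with $\Delta$ the image of $\operatorname{Sp}_{2n}(\QQ)$.
\end{proof}

The function $f$ is arbitrary; it could be built, for instance, from values of the gamma or zeta function at the entries of $\tau$. A more classical choice is $f(\tau)=\operatorname{Re}\tau$. Then $m=n(n+1)/2$, and $A_\tau$ is defined over $\RR$ when $f(\tau)=0$. The Jacobians of curves of genus $n\geq2$ with level structure have Zariski dense monodromy and $d=3n-3$. Since $n(n+1)/2\leq6n-6$ for $2\leq n\leq9$, we obtain the following.

\begin{cor}
For $2\leq n\leq9$, the curves whose Jacobian is isogenous to an abelian variety defined over $\RR$ are Euclidean dense in $\mathcal{M}_n(\CC)$.
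\end{cor}

\subsection{Self-dual and anti-self-dual classes}

Suppose that $\VV$ has even weight, and let $V$ be its rational fibre. At each point, the Weil operator splits $V_\RR$ into eigenspaces $V^+$ and $V^-$ for the eigenvalues $1$ and $-1$. Let $b^+$ and $b^-$ be their dimensions. Bakker, Grimm, Schnell and Tsimerman~\cite{BGST} proved a finiteness theorem for the locus of integral classes in $V^+$ of fixed self-intersection. Here is a counterpart in the direction of existence.

\begin{proposition}
\label{prop:selfdual}
Assume that $\dim V\geq5$ and that the Zariski closure of the monodromy contains $\operatorname{SO}(V)$. If $2d\geq b^-$, then the points at which $V^+$ contains a nonzero rational class are Euclidean dense in $X(\CC)$. The same holds with the two signs exchanged.
\end{proposition}

\begin{proof}
The group $\bH$ is simple. Both $b^+$ and $b^-$ are positive, since the monodromy is infinite. Normalize the polarization to be positive on $V^+$, and choose a positive vector $v\in V$. Sending a Hodge structure to its space $V^+$ is an equivariant submersion from $D$ onto the space of maximal positive subspaces of $V_\RR$, which has real dimension $b^+b^-$. The subspaces containing $v$ form a submanifold of dimension $(b^+-1)b^-$. Its preimage $Y$ therefore has codimension $b^-$. Apply Theorem~\ref{thm:main} with $\Delta$ the image of $\operatorname{SO}(V)(\QQ)\cap\operatorname{SO}(V)(\RR)^+$. At each point of $gY$ the space $V^+$ contains the rational class $gv$. The other case is symmetric.
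\end{proof}

In weight two, $V^+$ is the real part of $H^{1,1}$, and the first statement is the known density of the Noether--Lefschetz locus when $d\geq h^{2,0}$. The second statement concerns the real parts of holomorphic $2$-forms.

\begin{cor}
Let $4\leq n\leq11$. Among the smooth surfaces of degree $n$ in $\mathbb{P}^3$, those which carry a nonzero holomorphic $2$-form all of whose periods have integral real part are Euclidean dense.
\end{cor}

\begin{proof}
Take for $\VV$ the primitive cohomology in degree two. The Zariski closure of its monodromy contains the special orthogonal group~\cite{Be}. Griffiths' infinitesimal Torelli theorem~\cite{Gri} and the usual formula for the Hodge numbers give
\[ d=\binom{n+3}{3}-16,\qquad b^+=h^{1,1}_{\mathrm{prim}}=\frac{2n^3-6n^2+7n}{3}-1 . \]
For $n=4,\dots,11$, the values of $2d$ are $38$, $80$, $136$, $208$, $298$, $408$, $540$, $696$, and those of $b^+$ are $19$, $44$, $85$, $146$, $231$, $344$, $489$, $670$. By Proposition~\ref{prop:selfdual}, a dense set of surfaces has a nonzero rational class in $H^{2,0}\oplus H^{0,2}$. Such a class is the real part of a holomorphic form, and we clear denominators.
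\end{proof}

For $n=12$ we have $2d=878<891=b^+$, and the intersection is no longer likely.

\subsection{Real functions of periods}

For semialgebraic functions, the translation in Theorem~\ref{thm:rank} can be supplied by the monodromy itself.

\begin{proposition}
Suppose that $\bH$ is $\QQ$-simple. Let $f:D\to\RR^l$ be real analytic and semialgebraic, of generic rank $m$. Then $f\circ\Phi:\tX\to\RR^l$ has generic rank $\min(m,2d)$.
\end{proposition}

\begin{proof}
Only the lower bound needs proof. Apply Theorem~\ref{thm:rank} to a fibre $Y$ of $f$ in the open set where $f$ has rank $m$. We obtain $x\in\tX$ and $g\in G$ such that $f\circ g^{-1}\circ\Phi$ has rank $\min(m,2d)$ at $x$. With $x$ fixed, the elements $g$ for which the rank is smaller form a proper real analytic and semialgebraic subset of the connected group $G$. This subset is not Zariski dense, so it omits some $\gamma\in\Lambda\cap G$. Finally, $f\circ\gamma^{-1}\circ\Phi$ differs from $f\circ\Phi$ by a deck transformation.
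\end{proof}

For example, the imaginary part of the period matrix has generic rank $\min(n(n+1)/2,\,6n-6)$ on the Teichm\"uller space of genus $n\geq2$. Its values thus fill an open set of positive definite matrices when $n\leq9$, and it determines a general marked curve locally when $n\geq10$.

\end{document}
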